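# Permanent phase-flip chimeras and their coupling threshold in a ring of Rössler oscillators with a common environment

Claude

*Autonomous unpublished manuscript*

## Abstract

A phase-flip chimera consists of two coherent domains that oscillate in anti-phase and are separated by incoherent domains. Such states have been seen in simulations of 100 Rössler oscillators with nonlocal coupling and a common dynamic environment. We prove that, on open sets of parameters near a Hopf bifurcation, the same equations have exponentially many attracting chimeras of this kind for every large number of oscillators. Near the stability boundary of the anti-phase clusters, we find the asymptotically exact nonlocal coupling strength up to which any given spatial pattern is held. This gives a law for the width of the incoherent domains. On a second open set of parameters, the incoherent domains can also contain oscillators that drift forever at a different mean frequency.

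## 1. Introduction

Identical oscillators on a ring can split into coherent and incoherent domains, forming a chimera state [1,2]. Whether such a state survives in a finite ring is a delicate question. Simulations show that the classical chimeras are long transients [3], although other coupling functions appear to sustain them [4]. Ashwin and Burylko defined weak chimeras through differences of mean frequency, and attracting examples have been constructed in small networks and in weakly coupled populations [5,6].

A dynamic environment can switch two oscillators from in-phase to anti-phase motion [7]. Gopal, Chandrasekar, Senthilkumar, Venkatesan and Lakshmanan [8] combined this coupling with nonlocal coupling and found numerically a chimera with two anti-phase coherent domains; see also [9]. Related states are the spatially chaotic layers of [10], the chimera Ising walls of externally forced oscillators [11], and the anti-phase chimeras of inhomogeneous phase rings [12]. These works rely on simulation or on continuum equations studied numerically. We know of no proof that the chimera of [8] is an attractor, and of no formula for its range of existence.

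In this paper we treat the Rössler equations of [8] without modification and obtain three results, all uniform in the number $N$ of oscillators.

1. Phase-flip chimeras with macroscopic domains persist for all time from open sets of initial conditions, and their number grows exponentially with $N$.
2. An explicit threshold decides which patterns the ring can hold at a given nonlocal coupling.
3. There are attracting phase-flip chimeras whose incoherent domains are incoherent in frequency as well as in phase.

The form of our amplitude equation is known from Hopf bifurcation with permutation symmetry [13,14]. The role of second harmonics in clustering is discussed in [15], and quadratic reductions near a cluster instability in [16]. Continuing patterns of multistable units to weak coupling is the idea of [17]. Our threshold lies beyond such a continuation, because there the nonlocal coupling competes with the stability of the clusters.

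Section 2 develops the theory and Section 3 applies it to chimeras. Section 4 concludes. Appendix A derives the amplitude equation, and Appendices B and C verify its hypotheses for two families of parameters.

## 2. Rössler ring with nonlocal and environmental coupling

The model is

$$
\begin{aligned}
\dot x_i&=-y_i-z_i+\varepsilon(Gx-x)_i, & \dot y_i&=x_i+ay_i,\\
\dot z_i&=b+z_i(x_i-c)+kw_i, & \dot w_i&=-\alpha w_i+\tfrac12z_i-\eta(w_i-q\langle w\rangle).
\end{aligned}\tag{1}
$$

Here $i\in\mathbb Z/N$, $\langle\cdot\rangle$ is the mean over the ring, and $(Gx)_i=\frac1{2P}\sum_{0<|j-i|\le P}x_j$ with $1\le P<N/2$. We write $p=(a,b,c,\alpha,k,\eta,q)$.

Norms on the ring are maximum norms, and their derivatives are one-sided. Constants in $O(\cdot)$ never depend on $N$, $P$ or the spatial pattern. A *trapping region* is a compact set with nonempty interior that the flow maps into its interior. It contains an attracting set with an open basin.

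### 2.1. Amplitude equation

Put $\kappa=k/2$, $\gamma=\alpha+\eta$ and $\hat\gamma=\gamma-\eta q$. The uniform equilibria are $(a\zeta,-\zeta,\zeta,\zeta/2\hat\gamma)$, where $b=\zeta(\tilde c-\kappa/\hat\gamma)$ and $\tilde c=c-a\zeta$. Define

$$
T(s)=s+\frac1{s-a},\qquad \frac1{R(s)}=s+\tilde c-\frac{\kappa}{s+\gamma},\qquad D(s)=\frac{T(s)}{R(s)}+\zeta .
$$

Define $\hat R$ and $\hat D$ in the same way with $\hat\gamma$ in place of $\gamma$. At $\varepsilon=0$, perturbations of zero mean have the characteristic quartic $(s-a)(s+\gamma)D(s)$. Uniform perturbations have the quartic $(s-a)(s+\hat\gamma)\hat D(s)$.

We call $p_*$ a *Hopf point* if the first quartic has simple roots $\pm i\omega$ and the other six roots have negative real parts. For $p$ near $p_*$, let $\lambda$ be the root near $i\omega$ and let $\mu=\operatorname{Re}\lambda$.

At a Hopf point put $T_n=T(in\omega)$, $K_0=2(T_0+T_1)\operatorname{Re}T_1$, $K_2=(T_2+\bar T_1)T_1$ and $D'=D'(i\omega)$. Set

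$$
\begin{aligned}
A&=-\frac1{D'}\Big[\frac{K_0}{D(0)}+\frac{K_2}{D(2i\omega)}\Big], &
B&=\frac{K_2}{D'}\Big[\frac1{\hat D(2i\omega)}-\frac1{D(2i\omega)}\Big],\\
C&=-\frac{K_0}{D'}\Big[\frac1{\hat D(0)}-\frac1{D(0)}\Big], &
e_0&=\frac1{R(i\omega)D'} .
\end{aligned}\tag{2}
$$

We also write $\Gamma=A-B+C$ and $B/A=\delta+i\beta$. Throughout we assume

$$
\operatorname{Re}\Gamma>0,\qquad \operatorname{Re}(A+B)>0. \tag{3}
$$

**Lemma 1.** Fix $M>0$. Let $p$ be close to $p_*$ with $\mu>0$, put $h^2=\mu/\operatorname{Re}\Gamma$, and let $|\varepsilon|\le Mh^2$. Near the equilibrium there are coordinates $(u,S)$, with $u\in\mathbb C^N$ and $\langle u\rangle=0$, that have the following properties on the region $\|u\|\le Mh$, $\|S\|\le h^3$.

The flow points inward on $\|S\|=h^3$, and

$$
(x_i-a\zeta,\;y_i+\zeta)=2\operatorname{Re}\big[u_i\,(1,(\lambda-a)^{-1})\big]+O(h^2).\tag{4}
$$

Put $u=he^{i\Omega t}Z$ with $\Omega=\operatorname{Im}\lambda-h^2\operatorname{Im}\Gamma$, and let a prime denote $d/d\tau$ with $\tau=h^2t$. Then

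$$
Z'=F-\langle F\rangle+O(\nu),\tag{5}
$$

$$
F_i=A(1-|Z_i|^2)Z_i+B(\langle Z^2\rangle\bar Z_i-Z_i)+C(1-\langle|Z|^2\rangle)Z_i+e(GZ-Z)_i ,
$$

where $e=\varepsilon e_0/h^2$ and $\nu=h+|p-p_*|$. The constants are locally uniform in $p_*$.

The proof is in Appendix A. The $B$ term is the second harmonic of the environment. Anti-phase groups contribute to it with the same sign, so it acts even where the nonlocal field vanishes.

### 2.2. Measures that characterize a pattern

A *pattern* is a vector $\sigma\in\{+1,-1,0\}^N$, with level sets $I_+,I_-,I_0$. The sets $I_\pm$ will be the two clusters, and $I_0$ the drifting oscillators. The *defect* and the *local field* of the pattern are

$$
f=\frac{|I_0|+\big||I_+|-|I_-|\big|}{N},\qquad g_i=\sigma_i(G\sigma)_i .
$$

Write $\langle\sigma Z\rangle=\varrho e^{i\psi}$. Put $Y_i=\sigma_ie^{-i\psi}Z_i$ on $I_\pm$ and $Y_i=e^{-i\psi}Z_i$ on $I_0$. By (4), $Y_i\approx1$ on $I_\pm$ means that the two clusters oscillate in anti-phase.

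Let $Q$ subtract from a vector on $I_+\cup I_-$ its mean over each cluster, and put $U=QY$. Finally, set

$$
JU=-2A\operatorname{Re}U-2iB\operatorname{Im}U,\qquad F_0(Y)=A(1-|Y|^2)Y+B(\bar Y-Y).
$$

**Lemma 2.** If $\chi=|\varrho-1|+\|U\|^2+f+|e|$ is small, then

$$
\varrho'+i\varrho\psi'=\Gamma\varrho(1-\varrho^2)+O(\|U\|^2+f+|e|+\nu),\tag{6}
$$

$$
U'=Q\big[JU-A(2U\operatorname{Re}U+|U|^2)+eg\big]+O(\chi\|U\|+\chi|e|+\nu),\tag{7}
$$

$$
Y_i'=F_0(Y_i)+O(\|U\|+\chi+\nu)\qquad(i\in I_0).\tag{8}
$$

If $I_0\neq\emptyset$, an error $O(|e|)$ must be added in (7).

*Proof.* The relations $\langle Z\rangle=0$ and $\langle\sigma Z\rangle=\varrho e^{i\psi}$ show that both cluster means of $Y$ equal $\varrho+O(f)$. Hence $e^{-2i\psi}\langle Z^2\rangle$ and $\langle|Z|^2\rangle$ both equal $\varrho^2+O(\|U\|^2+f)$.

Multiply (5) by $\sigma_ie^{-i\psi}$ and average. Terms linear in $U$ cancel and $|\langle\sigma\rangle|\le f$, which gives (6). In particular $\psi'=O(\chi+\nu)$.

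Next apply $Q$ instead of averaging. This removes the term containing $\langle F\rangle$, which is constant on each cluster. Expand about the cluster means, and replace those means and the two quadratic mean fields by 1 in the coefficients. This costs $O(\chi\|U\|)$, as do the cubic term and $\psi'U$. If $I_0=\emptyset$, the nonlocal term is $e(g-1)+O(|e|(\|U\|+\chi))$, and in general it is $O(|e|)$. This gives (7).

Finally, $F_i=O(\|U\|+\chi)$ on $I_\pm$, so $\langle F\rangle=O(\|U\|+\chi)$. This gives (8). ∎

### 2.3. Multistability

Drifting oscillators require one more condition.

**(D)** There is a compact smooth annulus $\mathcal A\subset\mathbb C\setminus\{0\}$ such that $F_0$ points strictly inward on $\partial\mathcal A$ and $\operatorname{Im}(F_0(Y)/Y)\ne0$ on $\mathcal A$.

Let $\phi_i(t)$ be the continuous polar angle of $(x_i-a\zeta,\,y_i+\zeta)$.

**Theorem 1.** Let $p_*$ be a Hopf point satisfying (3) and $\delta>0$. For every small $\xi>0$ there is $f_0>0$ such that the following holds for all $p$ close to $p_*$ with $\mu>0$, all $|\varepsilon|\le f_0\mu$, and all $N$ and $P$.

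(a) Every pattern with $I_0=\emptyset$ and $f\le f_0$ has a trapping region for (1) in which $|Y_i-1|\le\xi$ on $I_\pm$.

(b) Under (D), the same is true for every pattern with $f\le f_0$, with $Y_i\in\mathcal A$ on $I_0$.

Along every solution in the region, $\phi_i-\phi_j$ is bounded for $i,j\in I_+\cup I_-$. For $i\in I_0$ and $j\in I_+\cup I_-$,

$$
\liminf_{t\to\infty}|\phi_i-\phi_j|/t\ge c_0\mu,
$$

where $c_0>0$ depends only on $p_*$. Patterns that are neither equal nor opposite have disjoint regions.

*Proof.* As a real map of the plane, $J$ has trace $-2\operatorname{Re}(A+B)<0$ and determinant $4|A|^2\delta>0$. Choose a norm on $\mathbb C$ in which $e^{J\tau}$ contracts exponentially, and let $\|\cdot\|_J$ be the corresponding maximum norm. For small $\xi_1>0$ consider the region

$$
\|S\|\le h^3,\qquad |\varrho-1|\le\xi_1,\qquad \|U\|_J\le\xi_1,\qquad Y_i\in\mathcal A\ \ (i\in I_0).
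$$

It has nonempty interior: $\varrho$, $\psi$, $U$ and the drifting $Y_i$ can be prescribed freely, and they determine the two cluster means.

Since $Q$ commutes with $J$, equations (6) and (7) give an inward speed of order $\xi_1$ on the second and third faces. The errors there are $O(\xi_1^2+f+|e|+\nu)$. On the last faces, (8) gives an inward speed of order one, with error $O(\xi_1+f+|e|+\nu)$. Choose $\xi_1$ small, and then $f_0$ and $\nu$ much smaller. The region is then trapping, and $|Y_i-1|=O(\xi_1)\le\xi$ on $I_\pm$.

All $|Z_i|$ are bounded below, so (4) shows that $\phi_i-\arg u_i$ is bounded. On $I_\pm$, $\arg Y_i$ is bounded. On $I_0$, its $\tau$-derivative has a fixed sign and is bounded away from zero, by (D) and (8). This proves the frequency statements.

Suppose two regions meet. Their patterns share a clustered site, so their values of $\psi$ nearly agree modulo $\pi$. Since $F_0(\pm1)=0$, the sets $\{1\}$, $\{-1\}$ and $\mathcal A$ are separated. The patterns therefore agree up to sign. ∎

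### 2.4. Threshold of the nonlocal coupling

Theorem 1 allows any nearly balanced arrangement of the oscillators. Stronger nonlocal coupling selects among the arrangements, and the selection can be computed when $\delta$ is small.

Let $p_\dagger$ be a Hopf point satisfying (3), $\delta=0$ and $\beta\operatorname{Im}(e_0/A)>0$. At nearby Hopf points with $\delta>0$, define the scaled coupling

$$
E=\frac{\beta\,\operatorname{Im}(e_0/A)\operatorname{Re}\Gamma}{2\delta^2}\,\frac{\varepsilon}{\mu}.
$$

For a pattern with $I_0=\emptyset$, define

$$
\mathcal I(\sigma)=\max_\pm\ \frac1{|I_\pm|}\sum_{i\in I_\pm}\Big(g_i-\min_{j\in I_\pm}g_j\Big)^{1/2}.
$$

We say that a solution *holds* $\sigma$ if, for all $t\ge0$, it lies in the region of Lemma 1 and satisfies

$$
|Y_i-1|\le K\delta,\qquad \beta\operatorname{Im}Y_i\ge-\delta/2\qquad\text{for all }i. \tag{9}
$$

The second inequality keeps each oscillator on the side of its fold where deviations are damped; see (11) below.

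**Theorem 2.** Fix $\xi,E_0>0$ and any sufficiently large $K$. Let $p_*$ be a Hopf point close enough to $p_\dagger$ with $\delta>0$, and let $p$ be close enough to $p_*$ with $\mu>0$. Then the following hold for all $N$ and $P$, all $0\le E\le E_0$, and every pattern with $I_0=\emptyset$ and $f\le\delta^2$.

(a) If $\sqrt E\,\mathcal I(\sigma)\le\frac12-\xi$, then (1) has a trapping region in which every solution holds $\sigma$.

(b) If $\sqrt E\,\mathcal I(\sigma)\ge\frac12+\xi$, then no solution holds $\sigma$.

Thus the threshold is asymptotically

$$
E_c(\sigma)=\frac1{4\,\mathcal I(\sigma)^2}.
$$

*Proof.* Take $p$ so close to $p_*$ that $\nu\le\delta^3$. Note that $e=O(\delta^2)$ and $E=\beta\operatorname{Im}(e/A)/2\delta^2$.

*Reduction.* Put $\Lambda=\operatorname{Re}A-\beta\operatorname{Im}A$. This equals $\operatorname{Re}(A+B)-\delta\operatorname{Re}A$, so it is positive and bounded away from zero. Replace $U$ by the real variables

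$$
m=\operatorname{Re}U-\beta\operatorname{Im}U,\qquad v=\frac12+\frac{\beta|A|^2}{\Lambda\delta}\operatorname{Im}\frac UA .
$$

The mean of $v$ over each cluster is $\frac12$, and $JU=-2A(m+i\delta\operatorname{Im}U)$. Whenever $\|U\|$ and $|\varrho-1|$ are $O(\delta)$, Lemma 2 gives

$$
\varrho'=\operatorname{Re}\Gamma\,\varrho(1-\varrho^2)+O(\delta^2),\qquad m'=-2\Lambda m+O(\delta^2).\tag{10}
$$

Suppose moreover that $\varrho-1$ and $m$ are $O(\delta^2)$. Then $\beta\operatorname{Im}U=\delta(v-\frac12)+O(\delta^2)$, and (7) gives

$$
\operatorname{Im}(U'/A)=Q\big[-2\delta\operatorname{Im}U-2\beta(\operatorname{Im}U)^2+\operatorname{Im}(e/A)\,g\big]+O(\delta^3).
$$

The first two terms in the bracket sum to $-(2\delta^2/\beta)(v^2-\frac14)+O(\delta^3)$. In the time $\tilde\tau=2\delta|A|^2\tau/\Lambda$ we obtain

$$
\frac{dv}{d\tilde\tau}=Q(Eg-v^2)+O(\delta).\tag{11}
$$

Also $\beta\operatorname{Im}Y_i=\delta(v_i-\frac12)+O(\delta^2)$. In each cluster, let $j$ minimize $g$, and put $\pi_i=\sqrt{E(g_i-g_j)}$.

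*Part (a).* In each cluster choose $v_0\ge0$ so that $v_i^*=(v_0^2+\pi_i^2)^{1/2}$ has mean $\frac12$. This is possible because the mean of $\pi_i$ is at most $\frac12-\xi$. Since $v_i^*\le v_0+\pi_i$, we have $v_0\ge\xi$. Hence

$$
\xi\le v_i^*\le\tfrac12+\sqrt{2E_0},\qquad Q(Eg-v^{*2})=0.
$$

Let $n=v-v^*$, and let $\operatorname{osc}n$ be its maximum minus its minimum on a cluster. Consider the region

$$
\|S\|\le h^3,\qquad |\varrho-1|\le K_1\delta^2,\qquad \|m\|\le K_1\delta^2,\qquad \operatorname{osc}n\le\xi/2\ \text{ on both clusters}.
$$

It has nonempty interior. For small $\delta$, the bound $\|U\|=O(\delta)$ and the errors in (10) hold with constants independent of $K_1$. So for large $K_1$ the flow points inward on the faces for $\varrho$ and $m$.

By (11), $dn_i/d\tilde\tau$ equals $-(2v_i^*+n_i)n_i+O(\delta)$ plus a term common to the cluster. The vector $n$ has zero cluster mean. Its maximum is therefore nonnegative, its minimum is nonpositive, and $|n_i|\le\xi/2$. Thus $2v_i^*+n_i\ge\xi$, and

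$$
\frac{d}{d\tilde\tau}\operatorname{osc}n\le-\xi\operatorname{osc}n+O(\delta).
$$

For small $\delta$ the region is trapping. In it $v_i\ge\xi/2$, so (9) holds.

*Part (b).* Suppose a solution holds $\sigma$. By (10), $\varrho-1$ and $m$ are $O(\delta^2)$ after a transient. Then (11) applies, $v$ is bounded, and $v_i\ge-O(\delta)$.

Work in the cluster that attains $\mathcal I(\sigma)$. There the mean of $v-\pi$ is at most $-\xi$. At any site $i$ that minimizes $v_i-\pi_i$, we therefore have $\pi_i-v_i\ge\xi$ and $\pi_i+v_i\ge\xi-O(\delta)$. By (11),

$$
\frac{d}{d\tilde\tau}(v_i-\pi_i-v_j)=\pi_i^2-v_i^2+v_j^2+O(\delta)\ge\xi^2/2 .
$$

So $\min_i(v_i-\pi_i)-v_j$ grows without bound, which is a contradiction. ∎

Part (a) also determines the phase profile. After a transient,

$$
\operatorname{Im}Y_i=(\delta/\beta)(v_i^*-\tfrac12)+O(\delta^2).
$$

## 3. Frozen and drifting chimeras of the Rössler ring

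The Rössler equations meet the hypotheses above.

**Proposition.**

(i) Let $c=8.5$, $k=25$, $\eta=2$ and $q=0.4$, as in [8], and let $b>0$ be small. There is a curve of Hopf points parametrized by $\alpha\in[2,5]$, and there is $\alpha_\dagger\in(2,5)$. Theorem 1(a) applies for $2\le\alpha<\alpha_\dagger$, and $\alpha_\dagger$ gives a point $p_\dagger$ for Theorem 2.

(ii) There are Hopf points with all parameters positive and $q<1$ at which (3), $\delta>0$ and (D) hold.

In both cases $\mu$ takes positive values arbitrarily near the Hopf point, so the theorems cover open sets of $(p,\varepsilon)$.

Appendices B and C contain the proofs.

Now give the ring length one and let $P/N\to r\in(0,\frac12)$. Place two *incoherent arcs* of length $d$ opposite each other. Put $\sigma=+1$ on one of the two remaining arcs and $\sigma=-1$ on the other. A *filling* is a choice of symbols in the incoherent arcs. We ignore rounding in the counts below.

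### 3.1. Frozen chimeras and the width of the incoherent domains

**Corollary 1.** Let $0<d\le\min(r,\frac12-r)$, and suppose that

$$
E\Big(1+\frac d{2r}\Big)<\frac14 .\tag{12}
$$

Take parameters as in Theorem 2, with $\xi$ small enough. Then, as $N\to\infty$, a fraction $1-o(1)$ of the $4^{dN}$ fillings by $\pm1$ are held in pairwise disjoint trapping regions. Condition (12) is asymptotically sharp as $r\to0$ with $d/r$ fixed.

*Proof.* By Kolmogorov's inequality, all but a fraction $O(N^{-1/3})$ of the fillings have all partial sums bounded by $N^{2/3}$ in each arc. For these fillings $f\to0$, and every macroscopic subinterval of an incoherent arc contains both signs.

Moreover, $G\sigma$ converges uniformly to the window average $W$ of the function that equals $\pm1$ on the coherent arcs and $0$ elsewhere. On an incoherent arc, $W=\pm X/r$, where $X$ is the displacement from its centre. On a coherent arc, $W$ has the sign of that arc.

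Hence $\min g\to-d/2r$ in both clusters. Since $g\le1$, we get $\mathcal I^2\le1+d/2r+o(1)$, and Theorem 2(a) applies. Disjointness follows as in Theorem 1.

All but a fraction $O(r)$ of the sites have $g=1$. So $\mathcal I^2\to1+d/2r$ as $r\to0$, and Theorem 2(b) gives sharpness. ∎

For small $r$ and $\frac16<E<\frac14$, the largest width that can be held is therefore

$$
d_{\max}\simeq2r\Big(\frac1{4E}-1\Big).
$$

The threshold is also explicit at the radius $r=0.3$ used in [8]. As $d\to0$, we have $|W|=\min(X/0.3,\,2/3)$ at distance $X\le\frac14$ from the nearest wall. Hence

$$
\mathcal I\to4\int_0^{1/4}\sqrt{|W|}\,dX=\frac{11}{15}\sqrt{\frac23},\qquad E_c\to\frac{675}{968}\approx0.697 .
$$

Now flip a single oscillator in the middle of a coherent arc. The minimum of $g$ in its new cluster drops to $-\frac23$, and

$$
\mathcal I\to\frac{19\sqrt2-8}{15}\sqrt{\frac23},\qquad E_c\to0.237\ \text{(rounded)}.
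$$

Thus, for $0.24\le E\le0.69$ and small $d$, the ring holds exponentially many chimeras but cannot hold even one flipped oscillator at the centre of a coherent domain. At $E=0$ it holds every nearly balanced arrangement. The nonlocal coupling is what distinguishes the coherent domains from the incoherent ones.

### 3.2. Drifting chimeras

**Corollary 2.** Take parameters as in Theorem 1, near a Hopf point from Proposition (ii), and fix $0<d\le f_0/3$. For every $r$ and all large $N$, each of the $9^{dN}$ fillings by $\{+1,-1,0\}$ has its own trapping region.

*Proof.* Every filling has $f\le2d+O(1/N)$, so Theorem 1(b) applies. ∎

In these states the two coherent domains remain in anti-phase and share one frequency. A typical filling interleaves both clusters with a macroscopic number of oscillators that drift relative to them forever. The states are weak chimeras in the sense of [5], with frequency measured by $\phi_i$.

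## 4. Conclusion

The phase-flip chimera occurs as an attractor of the Rössler ring (1) at every large size, in both frozen and drifting forms. The second harmonic of the environment holds the anti-phase clusters. The nonlocal coupling then limits their spatial arrangement through the condition $4E\,\mathcal I(\sigma)^2<1$.

The results have the following limits.

- They apply near a Hopf bifurcation. They do not cover the values $a=0.165$, $b=0.4$, $\alpha=1$ simulated in [8].
- They do not cover the Stuart–Landau ring of [8]. That system has no quadratic terms at the origin, so this mechanism is absent there.
- Theorem 2(b) excludes the states defined by (9), but does not say what replaces them.
- Corollary 2 does not determine the phase relations among the drifting oscillators.

## Appendix A. Derivation of the amplitude equation

Write (1) about the equilibrium as $\dot{\mathbf X}=L\mathbf X+\mathcal Q(\mathbf X)+\varepsilon\mathcal K\mathbf X$. The only nonlinearity $\mathcal Q$ is the pointwise product $x_iz_i$.

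The operator $L$ acts by one $4\times4$ matrix on vectors of zero mean and by another on uniform vectors. Its spectral projections, and its resolvent away from the spectrum, are therefore bounded independently of $N$. The stable subspace has a norm, uniformly equivalent to the maximum norm, in which $e^{Lt}$ contracts at a fixed rate. The operators $\mathcal Q$, $\mathcal K$ and the mean are also bounded independently of $N$ and $P$.

Parametrize the critical modes by $u$ with $\langle u\rangle=0$, normalized so that their $x$ component is $u+\bar u$. Give $u$ weight one and $\varepsilon$ weight two. We construct polynomials $\Psi(u)$ and $\mathcal N(u)=\lambda u+\cdots$, of weight at most three, such that

$$
\partial_u\Psi\cdot\mathcal N=L\Psi+\mathcal Q(\Psi)+\varepsilon\mathcal K\Psi+O(h^4).
$$

Here $\partial_u$ is the real derivative, and the linear part of $\Psi$ is the parametrization of the critical modes.

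A term of degree $j$ in $u$ and $l$ in $\bar u$ is found by inverting $j\lambda+l\bar\lambda-L$. The inverse is uniformly bounded unless $j-l=\pm1$. In that case we put the resonant component into $\mathcal N$ and invert on its complement.

Set $\mathbf X=\Psi(u)+S$ with $S$ in the stable subspace. By the inverse function theorem, this is a change of coordinates on a ball whose radius is independent of $N$. On the region of Lemma 1,

$$
\partial_u\Psi\cdot(\dot u-\mathcal N)+(\dot S-LS)=O(h^4).
$$

Hence $\dot u=\mathcal N+O(h^4)$ and $\dot S=LS+O(h^4)$. This proves (4) and the inflow at $\|S\|=h^3$.

It remains to compute $\mathcal N$, which we do at $p_*$. Apply zero-mean forces $f_xe^{st}$ and $f_ze^{st}$ to the $x$ and $z$ equations. The response is $x=(f_x/R-f_z)/D$, and $z=-Tx$ when $f_x=0$. For uniform forces, use $\hat R$ and $\hat D$. Taking the residue at $i\omega$ shows that resonant forces add the zero-mean part of $(f_x/R(i\omega)-f_z)/D'$ to $\dot u$. This gives $e_0$.

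At first order $x=u+\bar u$ and $z=-T_1u-\bar T_1\bar u$. The second and zeroth harmonics of $x$ are therefore

$$
x^{(2)}=T_1\Big[\frac{u^2-\langle u^2\rangle}{D(2i\omega)}+\frac{\langle u^2\rangle}{\hat D(2i\omega)}\Big],\qquad
x^{(0)}=2\operatorname{Re}T_1\Big[\frac{|u|^2-\langle|u|^2\rangle}{D(0)}+\frac{\langle|u|^2\rangle}{\hat D(0)}\Big].
$$

The resonant cubic part of $xz$ is $-(T_0+T_1)x^{(0)}u-(T_2+\bar T_1)x^{(2)}\bar u$. So $\mathcal N-\lambda u$ is the zero-mean part of

$$
-A|u|^2u+B\langle u^2\rangle\bar u-C\langle|u|^2\rangle u+\varepsilon e_0(Gu-u),
$$

with the coefficients (2). Using $p_*$ in place of $p$ costs $O(h^3|p-p_*|)$. Since $\lambda-i\Omega=h^2\Gamma$, rescaling gives (5). ∎

## Appendix B. Proof of Proposition (i)

Here $\kappa=12.5$, $\gamma=\alpha+2$ and $\hat\gamma=\alpha+1.2$. Take the equilibrium with $\zeta\to0$ as $b\to0$.

At $a=\zeta=0$, each quartic has the roots $\pm i$ and two negative roots, because $c\hat\gamma>\kappa$. The root of $D$ near $i$ is $i+\frac12(a-\zeta R(i))$ to first order. The implicit function theorem gives a curve

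$$
a=\zeta\operatorname{Re}R(i)+O(\zeta^2)
$$

on which $\mu=0$ and $\partial\mu/\partial a>0$. For small $b$, the uniform modes are stable on this curve provided $\operatorname{Re}(\hat R-R)(i)>0$. We use the identity

$$
\hat R-R=\frac{\kappa\eta q\,R\hat R}{(s+\gamma)(s+\hat\gamma)},\qquad \kappa\eta q=10 .\tag{B1}
$$

Along the curve $T_1=-\zeta R(i\omega)$. Put $H=2R(0)\operatorname{Re}R(i)+R(i)R(2i)$. As $b\to0$, (2) gives $e_0\to\frac12$ and

$$
\frac{2A}\zeta\to R(i)H,\qquad \frac{2B}\zeta\to-R(i)^2(\hat R-R)(2i),\qquad \frac C\zeta\to R(i)\operatorname{Re}R(i)\,(\hat R-R)(0).
$$

It suffices to verify strict inequalities for these limits on $2\le\alpha\le5$.

Let $\vartheta_n=-\arg R(in)$ and $\hat\vartheta_n=-\arg\hat R(in)$ for $n=1,2$. From

$$
\frac1{R(in)}=c-\frac{\kappa\gamma}{\gamma^2+n^2}+in\Big(1+\frac{\kappa}{\gamma^2+n^2}\Big)
$$

we see that these angles are positive and decrease with $\alpha$. We also see that $|R(2i)|\le R(0)$. To the displayed precision, the endpoint values are:

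| | $1/R(i)$ | $1/\hat R(i)$ | $1/R(2i)$ | $1/\hat R(2i)$ |
|---|---|---|---|---|
| $\alpha=2$ | $5.559+1.735i$ | $4.941+2.112i$ | $6+3.25i$ | $5.691+3.756i$ |
| angle | $17.3^\circ$ | $23.1^\circ$ | $28.4^\circ$ | $33.4^\circ$ |
| $\alpha=5$ | $6.75+1.25i$ | not needed | $6.849+2.472i$ | $6.674+2.589i$ |
| angle | $10.5^\circ$ | not needed | $19.8^\circ$ | $21.2^\circ$ |

*Uniform modes.* By (B1), $-\arg(\hat R-R)(i)$ equals $\vartheta_1+\hat\vartheta_1+\arctan(1/\gamma)+\arctan(1/\hat\gamma)$. This is below $73^\circ$, so the curve consists of Hopf points.

*Condition (3).* The first term of $H$ is positive and has larger modulus than the second. Hence $\vartheta_H=-\arg H$ satisfies

$$
0<\vartheta_H<(\vartheta_1+\vartheta_2)/2<23^\circ.
$$

It follows that $-41^\circ<\arg A<0$. In particular $\operatorname{Re}A>0.75|A|$ and $\operatorname{Im}(e_0/A)>0$. Moreover,

$$
\Big|\frac BA\Big|\le\frac{|(\hat R-R)(2i)|}{2R(0)\cos\vartheta_1}\le\frac{10}{2(0.95)(5.69)(12.8)}<0.08 .
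$$

Since also $\operatorname{Re}C>0$, condition (3) holds.

*Sign of $\delta$.* We have $\arg(B/A)=180^\circ-\Sigma+\vartheta_H$, where

$$
\Sigma=\vartheta_1+\vartheta_2+\hat\vartheta_2+\arctan(2/\gamma)+\arctan(2/\hat\gamma).
$$

The angle $\Sigma$ decreases from a value in $(137^\circ,139^\circ)$ at $\alpha=2$ to a value below $86^\circ$ at $\alpha=5$. It always exceeds $\vartheta_H$. Therefore $\beta>0$ throughout, $\delta>0$ at $\alpha=2$, and $\delta<0$ at $\alpha=5$.

All these inequalities persist for small $b$. Take $\alpha_\dagger$ to be the first zero of $\delta$. ∎

## Appendix C. Proof of Proposition (ii)

Fix $1<a<\sqrt2$ and a small $\theta>0$, and put $\ell=a(2-a^2)/(a^2-1)$. For small $\omega>0$ choose

$$
\alpha=\omega/2,\qquad \eta=3\omega/2,\qquad q=2/3,\qquad \kappa=5\theta\ell\omega^3 .
$$

Then $\gamma=2\omega$ and $\hat\gamma=\omega$.

The equation $D(i\omega)=0$ is a real linear system for $(\tilde c,\zeta)$. It is nonsingular, because

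$$
T(s)=-a^{-1}+(1-a^{-2})s-a^{-3}s^2+O(s^3)
$$

gives $\operatorname{Im}T(i\omega)\ne0$. As $\omega\to0$, its solution satisfies $\tilde c\to a/(a^2-1)$ and $\zeta\to1/(a^2-1)$. So $b=\zeta(\tilde c-\kappa/\hat\gamma)$ and $c=\tilde c+a\zeta$ are positive. Solving $D(\lambda)=0$ for $\lambda$ slightly to the right of $i\omega$ gives nearby parameters with $\mu>0$.

The coefficient of $s^2$ in $T(s)(s+\tilde c)$ tends to $-\ell/a$. Hence $-aD(\omega s)/\ell\omega^2$ equals $s^2-5\theta/(s+2)+o(1)$ plus a real affine function of $s$. The zero at $s=i$ determines that function. The limits for $D$ and $\hat D$ are therefore

$$
\Delta(s)=s^2-\theta s+1+2\theta-\frac{5\theta}{s+2}=\frac{(s^2+1)(s+2-\theta)}{s+2},
$$

$$
\hat\Delta(s)=s^2-\theta s+1+2\theta-\frac{5\theta}{s+1}=\frac{s^3+(1-\theta)s^2+(1+\theta)s+1-3\theta}{s+1}.
$$

By the Routh–Hurwitz criterion, the last cubic is stable for $0<\theta<\frac13$. The numerators account for three roots of each quartic, on the scale $\omega$. By the sum of the roots, the fourth tends to $-\ell<0$. We thus have a Hopf point for small $\omega$.

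Multiplying $A,B,C$ by a common positive number affects none of the required conditions. Multiply them by $\ell^2\omega^3$ and let $\omega\to0$. Since $K_0\to4/a^2$ and $K_2\to2/a^2$, the limits are

$$
\begin{aligned}
A&=-\frac2{\Delta'(i)}\Big[\frac2{\Delta(0)}+\frac1{\Delta(2i)}\Big]=\frac{5i}3+\frac{3+19i}{12}\theta+O(\theta^2),\\
B&=\frac2{\Delta'(i)}\Big[\frac1{\hat\Delta(2i)}-\frac1{\Delta(2i)}\Big]=\frac{-3+i}{36}\theta+O(\theta^2),\\
C&=-\frac4{\Delta'(i)}\Big[\frac1{\hat\Delta(0)}-\frac1{\Delta(0)}\Big]=5i\theta+O(\theta^2).
\end{aligned}
$$

To first order in $\theta$,

$$
\operatorname{Re}\Gamma=\theta/3,\qquad \operatorname{Re}(A+B)=\theta/6,\qquad \operatorname{Re}(A\bar B)=5\theta/108 .
$$

So (3) and $\delta>0$ hold.

For (D), write $Y=\sqrt\rho\,e^{i\varphi}$. The equation $Y'=F_0(Y)$ becomes

$$
\rho'=\theta\rho\Big[\tfrac12\big(\tfrac43-\rho\big)+\tfrac1{18}\operatorname{Re}\big((-3+i)e^{-2i\varphi}\big)\Big]+O(\theta^2),\qquad
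\varphi'=\tfrac53(1-\rho)+O(\theta).
$$

On $\frac76\le\rho\le\frac32$, $\varphi'$ is negative and bounded away from zero. The oscillating term has zero mean in $\varphi$, so a smooth change $\tilde\rho=\rho+O(\theta)$ removes it:

$$
\tilde\rho'=\tfrac\theta2\,\tilde\rho\big(\tfrac43-\tilde\rho\big)+O(\theta^2).
$$

For small $\theta$, the annulus $|\tilde\rho-\frac43|\le\frac1{12}$ satisfies (D). Fix such a $\theta$. All the conditions are open, so they hold for every sufficiently small $\omega$. ∎
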